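\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools,enumitem}
\usepackage{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\divg}{div}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ray}{\mathrm{Ra}}
\newcommand{\Nuss}{\mathrm{Nu}}
\newcommand{\ez}{\mathbf{e}_z}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a lower bound on the Nusselt number]{A short proof of a lower bound on the Nusselt number in stochastically forced Rayleigh--B\'enard convection}
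\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that additive thermal noise of amplitude $0<\sigma\leq1$ forces convective heat transport in two-dimensional Rayleigh--B\'enard convection at infinite Prandtl number between free-slip walls. For any deterministic initial temperature in $L^2$, the expected long-time Nusselt number satisfies
\[
    \underline{\Nuss}-1\geq c\,(\sigma^3\Ray)^{2/39}
\]
as soon as $\sigma^3\Ray\geq C$, with $c,C>0$ determined by the width of the domain. This contains a recent theorem of F\"oldes and Park, which has the exponent $7/192$ and a logarithmic condition on $\sigma$.

The proof rests on one explicit auxiliary functional, defined as a maximum over test functions. The first-order condition at a maximizer gives a lower bound on the drift that holds at every state. The argument needs no time windows, Markov property, spectral theory or anti-concentration estimate.
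\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In Rayleigh--B\'enard convection, a layer of fluid is set in motion by keeping its lower wall warmer than its upper wall. The forcing is measured by the Rayleigh number $\Ray$. The response is measured by the Nusselt number $\Nuss$, the time-averaged vertical heat flux in units of the flux that conduction alone would carry. The classical predictions for large $\Ray$ are $\Nuss\sim\Ray^{1/3}$ \cite{Mal54} and, up to logarithms, $\Nuss\sim\Ray^{1/2}$ \cite{Kra62}.

Rigorous work has concentrated on upper bounds. These include $\Nuss\leq C\Ray^{1/2}$ between no-slip walls \cite{DC96}, the exponent $1/3$ up to logarithms at infinite Prandtl number \cite{DOR06,OS11}, and the exponent $5/12$ between free-slip walls in two dimensions \cite{WD11}. Upper bounds in the presence of a random heat source were obtained in \cite{FGRW16}.

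Lower bounds face an immediate obstacle: the fluid at rest solves the deterministic equations for every $\Ray$, and has $\Nuss=1$. One can exclude it by postulating that the mean temperature profile is marginally stable, as in \cite{WDCK22}, or by adding noise. F\"oldes and Park \cite{FP26} recently carried out the second approach at infinite Prandtl number. For a noise of amplitude $\sigma$ in the temperature equation, they proved that
\begin{equation}\label{eq:FP}
    \underline{\Nuss}-1\geq c\,(\sigma^3\Ray)^{7/192}
    \qquad\text{if}\qquad
    \sigma^3\Ray\geq C\bigl(1+\log(1/\sigma)\bigr)^{192/7}.
\end{equation}
We give a simpler proof of \eqref{eq:FP}, which also yields a stronger statement.

\begin{theorem}[Main result (informal)]
In the setting of \cite{FP26}, the bound $\underline{\Nuss}-1\geq c\,(\sigma^3\Ray)^{2/39}$ holds whenever $\sigma^3\Ray$ exceeds a constant that depends only on the domain.
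\end{theorem}

We use the auxiliary functional method \cite{CGHP14,FGHC16}, which bounds time averages by means of a functional whose drift can be estimated. The mechanism is visible in the scalar equation
\[
    dY=\Lambda Y\,dt+\sqrt q\,dW,\qquad\Lambda,q>0.
\]
If $a^2=q/\Lambda$, then $(a^2+Y^2)^{1/2}$ has drift at least $\frac12(\Lambda q)^{1/2}$, whatever the value of $Y$. Noise supplies this drift for small $Y$, and instability supplies it for large $Y$. Hence $Y$ can be kept bounded only by an additional drift of comparable size. In convection, $Y$ is an unstable component of the temperature, and the additional drift is controlled by the heat transport.

The difficulty is that the unstable direction depends on the horizontal mean of the temperature, which evolves. In \cite{FP26}, the mean is frozen on a short time window and the solution is projected on an eigenfunction of the frozen linearization. A Gaussian anti-concentration estimate then shows that the projection grows, and the windows are joined by the Markov property.

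We instead let the functional choose the direction. If $\theta$ is the deviation from the conductive profile and $g$ is minus the vertical derivative of the horizontally averaged temperature, we take
\begin{equation}\label{eq:V-intro}
    V(\theta)=\max_{\phi\in\BB}\Bigl\{\sqrt{a^2+(\theta,\phi)^2}+\Ray^{-1/6}(g\phi,\phi)\Bigr\},
\end{equation}
where $\BB$ is a ball of test functions. The drift of a maximum is at least the drift of the expression that attains it, so the motion of the maximizer never has to be estimated. The first-order condition at the maximizer takes the place of the eigenvalue equation. The result is a pointwise inequality, Proposition~\ref{prop:drift}, and the theorem follows by integrating it in time.

Several ingredients come from \cite{FP26}: the quantity $Q$ below, the linearization about the horizontal mean, the use of an inner product in which this linearization is symmetric, and the interpolation arguments for the nonlinear terms and the noise in Section~\ref{sec:proofs}. We prove all of these estimates here. The new ingredient is the functional \eqref{eq:V-intro}, which has relatives in other fields. Maximizing a quadratic model over a ball is the trust-region problem of optimization \cite{MS83}. Auxiliary functions regularized at the scale of the noise near a repelling point appear in \cite{FGHC16}, and Tanaka-type formulas are used to patch Lyapunov functions in \cite{HM15}.

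\subsection{The main result}\label{subsec:statement}

On $D\coloneqq[0,L]\times[0,1]$, the velocity $\vu=(u_1,u_2)$, the pressure $p$ and the temperature $T$ solve
\begin{equation}\label{eq:T-system}
\begin{aligned}
    &{-}\Delta\vu+\nabla p=\Ray\,T\ez,\qquad\divg\vu=0,\\
    &dT+\vu\cdot\nabla T\,dt=\Delta T\,dt+\sigma\sum_{n\geq1}\zeta_n\,dW^n_t.
\end{aligned}
\end{equation}
All fields are $L$-periodic in $x$, and
\begin{equation}\label{eq:bc}
    T|_{z=0}=1,\qquad T|_{z=1}=0,\qquad u_2=\partial_zu_1=0\ \text{ at }z=0,1,\qquad\int_Du_1=0.
\end{equation}
The $W^n$ are independent standard Brownian motions. With $k_0\coloneqq2\pi/L$, the noise coefficients are
\begin{equation}\label{eq:noise}
    \zeta_n\coloneqq C_L\,\frac{k_0}{k_0^2+n^2\pi^2}\cos(k_0x)\sin(n\pi z),
\end{equation}
where $C_L>0$ is determined by $\sum_n\norm{\zeta_n}_{L^2(D)}^2=1$. The quantity to be bounded is
\begin{equation}\label{eq:nusselt}
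    \underline{\Nuss}\coloneqq\liminf_{t\to\infty}\frac1t\,\E\int_0^t\mathcal N(T(s))\,ds,
    \qquad
    \mathcal N(T)\coloneqq\frac1L\int_D(u_2T-\partial_zT).
\end{equation}

\begin{theorem}\label{thm:main}
There are $c,C>0$, depending only on $L$, with the following property. If $0<\sigma\leq1$ and $\sigma^3\Ray\geq C$, then the solution of \eqref{eq:T-system}--\eqref{eq:noise} with any deterministic initial temperature $T(0)\in L^2(D)$ satisfies
\[
    \underline{\Nuss}-1\geq c\,(\sigma^3\Ray)^{2/39}.
\]
\end{theorem}

Since $2/39>7/192$ and $1+\log(1/\sigma)\geq1$, Theorem~\ref{thm:main} implies \eqref{eq:FP}.

\begin{remark}
As in \cite{FP26}, one may add independent noise with zero horizontal mean, as long as the total trace of the covariance stays at most $1$. This increases $q$ in \eqref{eq:q} and replaces $\sigma^2$ in \eqref{eq:energy} by the total trace. The proof is otherwise unchanged.
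\end{remark}

Section~\ref{sec:maximum} contains a general lemma on maxima of It\^o processes. Section~\ref{sec:system} introduces the equation for $\theta$ and the functional. Section~\ref{sec:proof-main} derives Theorem~\ref{thm:main} from the drift inequality, which is proved in Section~\ref{sec:drift} using two estimates from Section~\ref{sec:proofs}. Appendix~\ref{sec:wellposed} recalls why solutions exist.

\subsection{Conventions and notation}\label{subsec:conventions}

We write $(\cdot,\cdot)$ and $\norm\cdot$ for the inner product and norm of $L^2(D)$. The space $H^1_0(D)$ consists of the $x$-periodic $H^1$ functions that vanish at $z=0,1$, with norm $\norm{\nabla v}$. Its dual is $H^{-1}(D)$, and the pairing is $\langle\cdot,\cdot\rangle$. Functions of $z$ are also viewed as functions on $D$, and primes denote derivatives of functions of one variable. The horizontal mean and the fluctuation of $v$ are
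\[
    \bar v(z)\coloneqq\frac1L\int_0^Lv(x,z)\,dx,\qquad\tilde v\coloneqq v-\bar v.
\]

The nonzero functions among $\cos(kx)\sin(n\pi z)$ and $\sin(kx)\sin(n\pi z)$, with $k\in\{0,k_0,2k_0,\dots\}$ and $n\geq1$, are called \emph{modes}. They form an orthogonal basis of $L^2(D)$, and $-\Delta$ acts on a mode as multiplication by $m\coloneqq k^2+n^2\pi^2$.

The positive constants $c$ and $C$ depend only on $L$ and may vary between occurrences. The constant $C_*$ may depend also on $\Ray$ and $\sigma$. It is used only for well-posedness and integrability.

\section{The auxiliary functional method for a maximum}\label{sec:maximum}

The following lemma is a version of the familiar principle that a maximum of subsolutions is a subsolution.

\begin{lemma}\label{lem:max}
Let $\BB$ be a compact metric space. For each $\phi\in\BB$, let
\[
    U_t(\phi)=U_0(\phi)+\int_0^tG_s(\phi)\,ds+M_t(\phi),
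\]
where $U_0(\phi)$ is deterministic, $G(\phi)$ is progressively measurable, and $M(\phi)$ is a continuous square-integrable martingale. Assume that each $U_t$ is continuous on $\BB$. Let $b$ and $H$ be progressively measurable, with $\E\int_0^t(\abs{b_s}+\abs{H_s})\,ds<\infty$ for all $t$, and assume that, for almost every $(s,\omega)$,
\begin{enumerate}[label=(\roman*)]
    \item $G_s$ is continuous on $\BB$ and $\abs{G_s}\leq H_s$;
    \item $G_s(\phi)\geq b_s$ for every maximizer $\phi$ of $U_s$.
\end{enumerate}
Then $V_t\coloneqq\max_{\BB}U_t$ satisfies $\E V_t\geq V_0+\E\int_0^tb_s\,ds$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Choose a dense sequence $(\phi_i)$ in $\BB$. Let $V^n_s\coloneqq\max_{i\leq n}U_s(\phi_i)$, and let $i_n(s)$ be the least index attaining this maximum. For continuous semimartingales $X$ and $Z$, Tanaka's formula \cite[Theorem~VI.1.2]{RY99} for $(Z-X)^+$ gives
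\[
    d\max(X,Z)=\mathbf 1_{\{Z\leq X\}}\,dX+\mathbf 1_{\{Z>X\}}\,dZ+d\ell,
\]
with $\ell$ nondecreasing. By induction on $n$,
\[
    V^n_t\geq V^n_0+\sum_{i\leq n}\int_0^t\mathbf 1_{\{i_n(s)=i\}}\,dU_s(\phi_i).
\]
Since $V_t\geq V^n_t$, taking expectations yields
\[
    \E V_t\geq V^n_0+\E\int_0^tG_s(\phi_{i_n(s)})\,ds.
\]
As $n\to\infty$, we have $V^n_s\to V_s$, so every limit point of $\phi_{i_n(s)}$ maximizes $U_s$. By compactness, (i) and (ii), $\liminf_nG_s(\phi_{i_n(s)})\geq b_s$ almost everywhere. Fatou's lemma, which applies by (i), completes the proof.
\end{proof}

\section{Infinite Prandtl number convection}\label{sec:system}

\subsection{The system and the notion of a solution}\label{subsec:solutions}

Let $\theta\coloneqq T-(1-z)$. The conductive part of the buoyancy is a gradient, so $\vu=\vu[\theta]$ solves the Stokes problem with force $\Ray\,\theta\ez$. Eliminating the pressure gives $\Delta^2u_2=-\Ray\,\partial_x^2\theta$, with $u_2=\partial_z^2u_2=0$ at the walls. Thus
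\begin{equation}\label{eq:symbol}
    \text{the map $\theta\mapsto u_2$ multiplies each mode by $\Ray\,k^2/m^2$.}
\end{equation}
In particular, $\bar u_2=0$. Testing the Stokes equation with $\vu$, and using $\bar u_2=0$ in \eqref{eq:nusselt}, we find
\begin{equation}\label{eq:stokes}
    \norm{\nabla\vu}^2=\Ray\,(u_2,\theta),\qquad\mathcal N(T)=1+\frac1L(u_2,\theta).
\end{equation}
Elliptic regularity gives $\norm\vu_{L^\infty}\leq C\norm\vu_{H^2}\leq C\Ray\norm\theta$. The drift of $\theta$ is the map $A:H^1_0(D)\to H^{-1}(D)$ defined by
\begin{equation}\label{eq:A}
    \langle A(\theta),\vartheta\rangle\coloneqq-(\nabla\theta,\nabla\vartheta)+(\theta,\vu\cdot\nabla\vartheta)+(u_2,\vartheta),
\end{equation}
and it satisfies
\begin{equation}\label{eq:A-growth}
    \norm{A(\theta)}_{H^{-1}}\leq\norm{\nabla\theta}+C_*\bigl(\norm\theta+\norm\theta^2\bigr).
\end{equation}

\begin{definition}\label{def:solution}
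A \emph{solution} starting at $\theta_0\in L^2(D)$ is an adapted process $\theta$ with continuous paths in $L^2(D)$ and $\E\int_0^t\norm{\theta}_{H^1_0}^2\,ds<\infty$ for all $t$, such that, for all $\vartheta\in H^1_0(D)$,
\begin{equation}\label{eq:weak}
    (\theta(t),\vartheta)=(\theta_0,\vartheta)+\int_0^t\langle A(\theta(s)),\vartheta\rangle\,ds+\sigma\sum_n(\zeta_n,\vartheta)W^n_t.
\end{equation}
\end{definition}

This is the notion of solution used in \cite{FP26}. By the standard variational theory (see Appendix~\ref{sec:wellposed}), there is a unique solution, and it obeys the energy balance
\[
    \frac12\E\norm{\theta(t)}^2+\E\int_0^t\norm{\nabla\theta}^2\,ds=\frac12\norm{\theta_0}^2+\E\int_0^t(u_2,\theta)\,ds+\frac{\sigma^2t}2.
\]
For $\theta\in H^1_0(D)$, set
\begin{equation}\label{eq:Q}
    Q=Q(\theta)\coloneqq1+\norm{\nabla\theta}^2+(u_2,\theta).
\end{equation}
The last term is nonnegative by \eqref{eq:stokes}. In terms of $Q$, the energy balance reads
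\begin{equation}\label{eq:energy}
    \frac12\E\norm{\theta(t)}^2+\E\int_0^tQ\,ds=\frac12\norm{\theta_0}^2+\Bigl(1+\frac{\sigma^2}2\Bigr)t+2L\,\E\int_0^t\bigl(\mathcal N(T)-1\bigr)\,ds.
\end{equation}
It therefore suffices to show that $Q$ is large on average.

\subsection{The auxiliary functional}\label{subsec:functional}

\subsubsection{The test functions}

We use the Hilbert space
\[
    \HH\coloneqq\bigl\{\phi=\cos(k_0x)\,h(z):\ h\in H^2(0,1)\cap H^1_0(0,1)\bigr\},\qquad[\phi,\psi]\coloneqq k_0^{-2}(\Delta\phi,\Delta\psi).
\]
The letter $h$ always denotes the vertical profile of $\phi$. Let $\BB$ be the closed unit ball of $\HH$. Integration by parts gives $[\phi,\phi]=\frac L{2k_0^2}\int_0^1\bigl((h'')^2+2k_0^2(h')^2+k_0^4h^2\bigr)\,dz$, so
\begin{equation}\label{eq:ball}
    \norm h_{C^1[0,1]}+\norm{h''}_{L^2(0,1)}+\norm{hh'}_{H^1_0(D)}\leq C\qquad\text{for }\phi\in\BB.
\end{equation}
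We give $\BB$ the $C^1$ metric. It is then compact, because $\BB$ is weakly compact in $\HH$ and $H^2(0,1)$ embeds compactly in $C^1[0,1]$.

Set $c_n\coloneqq2L^{-1/2}\cos(k_0x)\sin(n\pi z)$ and $\kappa_n\coloneqq k_0^2/(k_0^2+n^2\pi^2)^2$. The $c_n$ are an orthonormal basis of the subspace $\cos(k_0x)L^2(0,1)$ of $L^2(D)$, and
\[
    [\phi,\psi]=\sum_n\kappa_n^{-1}(\phi,c_n)(\psi,c_n).
\]
By \eqref{eq:noise}, the variance per unit time of the noise in the direction $\phi$ is
\begin{equation}\label{eq:q}
    q=q(\phi)\coloneqq\sigma^2\sum_n(\zeta_n,\phi)^2=\frac{LC_L^2}4\,\sigma^2\sum_n\kappa_n(\phi,c_n)^2.
\end{equation}
To $\theta\in H^1_0(D)$ we associate
\[
    g\coloneqq1-\partial_z\bar\theta,\qquad w\coloneqq\sum_n\kappa_n(\theta,c_n)\,c_n\in\HH.
\]
By \eqref{eq:symbol}, $\Ray\,w$ is the orthogonal projection of $u_2$ on $\cos(k_0x)L^2(0,1)$. Moreover,
\begin{equation}\label{eq:w}
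    [w,\psi]=(\theta,\psi)\quad\text{for }\psi\in\HH,\qquad[w,w]=(\theta,w)\leq\frac{(u_2,\theta)}\Ray\leq\frac Q\Ray.
\end{equation}

\subsubsection{The functional and its drift}

From now on, $0<\sigma\leq1$ and $\sigma^3\Ray\geq1$. We fix the parameters
\begin{equation}\label{eq:parameters}
    \beta\coloneqq(\sigma^3\Ray)^{2/39}\geq1,\qquad\mu\coloneqq\Ray^{-1/6}\leq1,\qquad a\coloneqq\sigma\Ray^{-1/2}\beta^{-5/2}\leq1,
\end{equation}
and note that $\beta^{13/2}=\sigma\Ray^{1/3}$. For $\theta\in L^2(D)$ and $\phi\in\HH$, let
\[
    Y\coloneqq(\theta,\phi),\qquad B\coloneqq\norm\phi^2+(\theta,hh').
\]
If $\theta\in H^1_0(D)$, an integration by parts in $z$ shows that
\begin{equation}\label{eq:B}
    B=(g\phi,\phi)=\frac L2\int_0^1gh^2\,dz.
\end{equation}
With $f(y)\coloneqq(a^2+y^2)^{1/2}$, we define
\begin{equation}\label{eq:V}
    U(\theta,\phi)\coloneqq f(Y)+\mu B,\qquad V(\theta)\coloneqq\max_{\phi\in\BB}U(\theta,\phi).
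\end{equation}
The maximum exists because $U(\theta,\cdot)$ is continuous on $\BB$. Taking $\phi=0$ for the lower bound and using \eqref{eq:ball} for the upper bound, we get
\begin{equation}\label{eq:V-bounds}
    0\leq V(\theta)\leq C\bigl(1+\norm\theta^2\bigr).
\end{equation}

Fix $\phi\in\BB$. We apply \eqref{eq:weak} with $\vartheta=\phi$ and with $\vartheta=hh'$. The second equation has no noise, since each $\zeta_n$ has zero horizontal mean. By the one-dimensional It\^o formula, $U(\theta(t),\phi)$ has the drift
\begin{equation}\label{eq:LU}
    \LL U(\theta,\phi)\coloneqq f'(Y)\langle A(\theta),\phi\rangle+\tfrac12f''(Y)\,q+\mu\langle A(\theta),hh'\rangle.
\end{equation}
Its martingale part is square integrable, since $\abs{f'}\leq1$.

\section{\texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of Theorem 1.2}}\label{sec:proof-main}

The theorem follows from a deterministic inequality, which is proved in Section~\ref{sec:drift}.

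\begin{proposition}\label{prop:drift}
There is $\beta_0$, depending only on $L$, such that, if $\beta\geq\beta_0$, then for every $\theta\in H^1_0(D)$ and every maximizer $\phi\in\BB$ of $U(\theta,\cdot)$,
\[
    \LL U(\theta,\phi)\geq\Ray^{1/6}\bigl(c\beta-CQ(\theta)\bigr).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta\geq\beta_0$. We apply Lemma~\ref{lem:max} to $U_t(\phi)=U(\theta(t),\phi)$ and $G_t(\phi)=\LL U(\theta(t),\phi)$, recalling that $\theta(t)\in H^1_0(D)$ for almost every $(t,\omega)$. By \eqref{eq:ball}, the maps $\phi\mapsto\phi$ and $\phi\mapsto hh'$ are continuous from $\BB$ to $H^1_0(D)$ with the weak topology. Hence $\LL U(\theta,\cdot)$ is continuous. Also $\abs{\LL U}\leq C_*Q$, by \eqref{eq:A-growth}, \eqref{eq:ball} and $0<f''\leq1/a$, and $\E\int_0^tQ\,ds<\infty$ by Definition~\ref{def:solution}. This verifies (i), and (ii) is Proposition~\ref{prop:drift}. Therefore,
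\[
    \E V(\theta(t))\geq V(\theta_0)+\Ray^{1/6}\Bigl(c\beta t-C\,\E\int_0^tQ\,ds\Bigr).
\]
Using \eqref{eq:V-bounds} and $\Ray\geq1$, and then \eqref{eq:energy}, we obtain
\[
    c\beta t\leq C\Bigl(1+\E\norm{\theta(t)}^2+\E\int_0^tQ\,ds\Bigr)\leq C\Bigl(1+\norm{\theta_0}^2+t+\E\int_0^t\bigl(\mathcal N(T)-1\bigr)\,ds\Bigr).
\]
Dividing by $t$ and letting $t\to\infty$ gives $\underline{\Nuss}-1\geq c\beta-C$. This is at least $c\beta/2$ once $\sigma^3\Ray$ exceeds a constant depending only on $L$.
\end{proof}

\section{\texorpdfstring{Proof of Proposition~\ref{prop:drift}}{Proof of Proposition 4.1}}\label{sec:drift}

We use two estimates, whose proofs are in Section~\ref{sec:proofs}. The first identifies the main term of the drift.

\begin{lemma}\label{lem:errors}
For $\theta\in H^1_0(D)$ and $\phi\in\BB$,
\[
    \abs[\big]{\langle A(\theta),\phi\rangle-\Ray\,(g\phi,w)}\leq C\Ray^{1/6}Q,\qquad\abs[\big]{\langle A(\theta),hh'\rangle}\leq C\Ray^{1/3}Q.
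\]
\end{lemma}

The second says that, when $Q$ is small, a maximizer is unstable and is excited by the noise.

\begin{lemma}\label{lem:unstable}
There is $\beta_0$, depending only on $L$, such that, if $\beta\geq\beta_0$ and $\theta\in H^1_0(D)$ satisfies $Q(\theta)\leq\beta$, then every maximizer $\phi\in\BB$ of $U(\theta,\cdot)$ satisfies
\[
    B\geq c\,\beta^{-3},\qquad q\geq c\,\sigma^2\beta^{-8}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
Let $\gamma\in\HH$ be the gradient of $U(\theta,\cdot)$ at the maximizer $\phi$. By \eqref{eq:w} and \eqref{eq:B},
\[
    [\gamma,\psi]=f'(Y)[w,\psi]+2\mu(g\phi,\psi)\qquad\text{for }\psi\in\HH.
\]
Since $\BB$ is convex, $[\gamma,\psi]\leq[\gamma,\phi]$ for all $\psi\in\BB$. Thus $\nu\coloneqq[\gamma,\phi]$ is at least the norm of $\gamma$, and the equality case of the Cauchy--Schwarz inequality gives $\gamma=\nu\phi$. We have $\nu\geq0$ and $\nu=Yf'(Y)+2\mu B$. As $Yf'(Y)=Y^2/f(Y)\geq0$, it follows that $\nu\geq2\mu B_+$, where $B_+\coloneqq\max(B,0)$.

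Now test the identity $\gamma=\nu\phi$ with $w$. Since $[\phi,w]=Y$, this gives
\[
    2\mu(g\phi,w)=\nu Y-f'(Y)[w,w].
\]
We multiply by $\Ray\,f'(Y)/(2\mu)$, and use $\abs{f'}\leq1$ and $\Ray\,[w,w]\leq Q$, to get
\[
    \Ray\,f'(Y)(g\phi,w)\geq\Ray\,B_+\frac{Y^2}{f(Y)}-\frac Q{2\mu}.
\]
Insert this and Lemma~\ref{lem:errors} in \eqref{eq:LU}. Since $f''=a^2/f^3$ and $\mu^{-1}=\mu\Ray^{1/3}=\Ray^{1/6}$,
\begin{equation}\label{eq:key}
    \LL U(\theta,\phi)\geq\Ray\,B_+\frac{Y^2}{f(Y)}+\frac{q\,a^2}{2f(Y)^3}-C\Ray^{1/6}Q.
\end{equation}

If $Q>\beta$, we discard the first two terms on the right of \eqref{eq:key} and obtain $\LL U\geq\Ray^{1/6}(\beta-(C+1)Q)$.

If $Q\leq\beta$, set $\Lambda\coloneqq\Ray\,\beta^{-3}$. By \eqref{eq:parameters}, $\Lambda a^2=\sigma^2\beta^{-8}$, so Lemma~\ref{lem:unstable} says that $\Ray\,B\geq c\Lambda$ and $q\geq c\Lambda a^2$. The sum of the first two terms on the right of \eqref{eq:key} is then at least
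\[
    c\Lambda\Bigl(\frac{Y^2}{f(Y)}+\frac{a^4}{2f(Y)^3}\Bigr)=\frac{c\Lambda}2\Bigl(f(Y)+\frac{Y^4}{f(Y)^3}\Bigr)\geq\frac c2\,\Lambda a.
\]
Finally, $\Lambda a=\sigma\Ray^{1/2}\beta^{-11/2}=\Ray^{1/6}\beta$.
\end{proof}

\section{Proofs of the technical results}\label{sec:proofs}

\subsection{\texorpdfstring{Proof of Lemma~\ref{lem:errors}}{Proof of Lemma 5.1}}

\begin{proof}
By \eqref{eq:symbol}, a mode with $k\geq k_0$ enters the quadratic form $Q-1$ with weight
\[
    m+\Ray\,k^2m^{-2}\geq m^{1-s}\bigl(\Ray\,k_0^2m^{-2}\bigr)^s=(k_0^2\Ray)^s\,m^{1-3s},\qquad0\leq s\leq1.
\]
The choices $s=\frac13$ and $s=\frac23$ give the first two bounds in
\begin{equation}\label{eq:sizes}
    \norm{\tilde\theta}\leq C\Ray^{-1/6}Q^{1/2},\qquad\norm{\tilde\theta}_{H^{-1}}\leq C\Ray^{-1/3}Q^{1/2},\qquad\norm\vu_{H^1}\leq C\Ray^{1/2}Q^{1/2}.
\end{equation}
The third follows from \eqref{eq:stokes} and Poincar\'e's inequality, which applies by \eqref{eq:bc}. We also use the trace inequality $\sup_z\int_0^L\abs\vu^2\,dx\leq C\norm\vu_{H^1}^2$, which implies that, for a function $\rho$ of $z$ alone,
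\begin{equation}\label{eq:product}
    \norm{\rho\,\vu}\leq C\norm\rho_{L^2(0,1)}\norm\vu_{H^1}.
\end{equation}

Since $\divg\vu=0$ and $g\phi\in\cos(k_0x)L^2(0,1)$,
\[
    (\bar\theta,\vu\cdot\nabla\phi)+(u_2,\phi)=(u_2,g\phi)=\Ray\,(g\phi,w).
\]
Hence, by \eqref{eq:A},
\[
    \langle A(\theta),\phi\rangle-\Ray\,(g\phi,w)=-(\nabla\theta,\nabla\phi)+(\tilde\theta,\vu\cdot\nabla\phi).
\]
The function $\vu\cdot\nabla\phi$ vanishes at the walls, because $\partial_x\phi$ and $u_2$ do. By \eqref{eq:ball}, $\abs{\nabla\phi}\leq C$ and $\abs{\nabla^2\phi}\leq C(1+\abs{h''})$, so \eqref{eq:product} gives $\norm{\vu\cdot\nabla\phi}_{H^1_0}\leq C\norm\vu_{H^1}$. By \eqref{eq:sizes} and $Q,\Ray\geq1$,
\[
    \abs[\big]{\langle A(\theta),\phi\rangle-\Ray\,(g\phi,w)}\leq CQ^{1/2}+C\norm{\tilde\theta}_{H^{-1}}\norm\vu_{H^1}\leq C\Ray^{1/6}Q.
\]

For the second estimate, $hh'$ depends only on $z$ and $\bar u_2=0$, so
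\[
    \langle A(\theta),hh'\rangle=-\bigl(\partial_z\theta,(hh')'\bigr)+\bigl(\tilde\theta,u_2\,(hh')'\bigr).
\]
By \eqref{eq:ball}, \eqref{eq:product} and \eqref{eq:sizes}, the absolute value of the right side is at most $CQ^{1/2}+C\norm{\tilde\theta}\norm\vu_{H^1}\leq C\Ray^{1/3}Q$.
\end{proof}

\subsection{\texorpdfstring{Proof of Lemma~\ref{lem:unstable}}{Proof of Lemma 5.2}}

\begin{proof}
Since $\bar\theta$ vanishes at $z=0,1$ and $Q\leq\beta$,
\begin{equation}\label{eq:g}
    \int_0^1g\,dz=1,\qquad\int_0^1g^2\,dz=1+\int_0^1(\partial_z\bar\theta)^2\,dz\leq(1+L^{-1})\beta.
\end{equation}

\textbf{The bound on $B$.} We compare $\phi$ with a boundary-layer test function. Let $\delta\coloneqq1/(8(1+L^{-1})\beta)$. Choose a smooth $h_0:[0,1]\to[0,1]$ that vanishes at $0$ and $1$, equals $1$ on $[\delta,1-\delta]$, and satisfies $\abs{h_0''}\leq C\delta^{-2}$. By \eqref{eq:g} and the Cauchy--Schwarz inequality,
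\[
    \int_0^1gh_0^2\,dz=1-\int_0^1g\,(1-h_0^2)\,dz\geq1-(2\delta)^{1/2}\norm g_{L^2(0,1)}\geq\frac12.
\]
The squared norm of $\cos(k_0x)h_0$ in $\HH$ is at most $C\delta^{-3}$. Normalizing this function gives $\phi_0\in\BB$ with $(g\phi_0,\phi_0)\geq c\beta^{-3}$. Since $\phi$ is a maximizer,
\[
    a+\abs Y+\mu B\geq U(\theta,\phi)\geq U(\theta,\phi_0)\geq a+c\mu\beta^{-3}.
\]
By \eqref{eq:w}, $\abs Y\leq[w,w]^{1/2}\leq(\beta/\Ray)^{1/2}$. As $\Ray^{1/3}\geq\beta^{13/2}$, we have $\abs Y/\mu\leq\Ray^{-1/3}\beta^{1/2}\leq\beta^{-6}$. Therefore $B\geq c\beta^{-3}-\beta^{-6}$, which proves the first claim if $\beta_0$ is large enough.

\textbf{The bound on $q$.} Since $h$ vanishes at $0$ and $1$, we have, with norms on $(0,1)$,
\[
    \norm h_{L^\infty}^2\leq2\norm h_{L^2}\norm{h'}_{L^2},\qquad\norm{h'}_{L^2}^2\leq\norm h_{L^2}\norm{h''}_{L^2}.
\]
By \eqref{eq:ball}, it follows that $\norm h_{L^\infty}\leq C\norm h_{L^2}^{3/4}$. Then \eqref{eq:B} and \eqref{eq:g} give
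\[
    c\beta^{-3}\leq B\leq C\beta^{1/2}\norm h_{L^\infty}\norm h_{L^2}\leq C\beta^{1/2}\norm\phi^{7/4},
\]
so $\norm\phi\geq c\beta^{-2}$. Finally, by the Cauchy--Schwarz inequality, $[\phi,\phi]\leq1$ and \eqref{eq:q},
\[
    \norm\phi^4=\Bigl(\sum_n(\phi,c_n)^2\Bigr)^2\leq[\phi,\phi]\sum_n\kappa_n(\phi,c_n)^2\leq C\sigma^{-2}q.
\]
Hence $q\geq c\,\sigma^2\beta^{-8}$.
\end{proof}

\appendix
\section{Well-posedness and the energy balance}\label{sec:wellposed}

As in \cite{FP26}, existence and uniqueness come from the variational theory. We use the following special case, for the noise in \eqref{eq:weak}.

\begin{theorem}[{\cite[Theorems~5.1.3 and~4.2.5]{LR15}}]\label{thm:LR}
Let $A:H^1_0(D)\to H^{-1}(D)$ be weakly continuous along lines, and suppose that, for all $v,v_1,v_2\in H^1_0(D)$,
\begin{align*}
    \langle A(v_1)-A(v_2),v_1-v_2\rangle&\leq C_*\bigl(1+\norm{v_2}^2\bigr)\norm{v_1-v_2}^2,\\
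    \langle A(v),v\rangle&\leq-\norm{\nabla v}^2+C_*\norm v^2,\\
    \norm{A(v)}_{H^{-1}}^2&\leq C_*\bigl(1+\norm{\nabla v}^2\bigr)\bigl(1+\norm v^2\bigr).
\end{align*}
Then, for each $\theta_0\in L^2(D)$, there is a unique solution in the sense of Definition~\ref{def:solution}, and $\E\sup_{s\leq t}\norm{\theta(s)}^4<\infty$ for all $t$. If, moreover, $\E\int_0^t\norm{A(\theta)}_{H^{-1}}^2\,ds<\infty$, then
\[
    \E\norm{\theta(t)}^2=\norm{\theta_0}^2+2\,\E\int_0^t\langle A(\theta),\theta\rangle\,ds+\sigma^2t.
\]
\end{theorem}

The map \eqref{eq:A} is a quadratic polynomial, so it is continuous along lines. Put $v=v_1-v_2$. Since $(v,\vu[v_1]\cdot\nabla v)=0$,
\[
    \langle A(v_1)-A(v_2),v\rangle=-\norm{\nabla v}^2+(v_2,\vu[v]\cdot\nabla v)+(u_2[v],v).
\]
The first hypothesis follows from $\norm{\vu[v]}_{L^\infty}\leq C_*\norm v$ and Young's inequality. Taking $v_2=0$ gives $\langle A(v),v\rangle=-\norm{\nabla v}^2+(u_2[v],v)$, and hence the second. The third follows from \eqref{eq:A-growth} and Poincar\'e's inequality. Finally, \eqref{eq:A-growth} and the fourth moment bound give $\E\int_0^t\norm{A(\theta)}_{H^{-1}}^2\,ds<\infty$, and the last identity of Theorem~\ref{thm:LR} is the energy balance of Section~\ref{subsec:solutions}.

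\end{document}
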